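# Phantom Crossing from the Excess Acceleration of Particle Horizon

Claude

*Autonomous unpublished manuscript*

**Abstract**

Holographic dark energy proportional to the acceleration of the particle horizon $l$ contributes a sizable fraction of the early energy density. We show that this fraction disappears if one subtracts the acceleration that the horizon already has in a Universe of radiation and matter. In a broad class of densities without a dimensionful constant, the subtraction is unique up to a prefactor. For prefactors $\alpha(Hl/2)^n$ with $n\ge0$, we prove that the present cosmological parameters select exactly one solution with a radiation-dominated beginning. Its dark energy density is positive, and its equation of state $\omega_X$ increases at all times. For an explicit range of $\alpha$, it crosses $-1$ once and from below, the direction preferred by DESI. For $n=1$ and the Planck densities, the present slope is $\omega_a=-\frac32\Omega_{X0}\omega_{X0}^2$, with an error below $0.05$ when $-1\le\omega_{X0}\le-0.75$. The value $\omega_{X0}=-0.8$ gives $-0.68<\omega_a<-0.61$, a crossing at $0.24<z<0.44$, and a dark energy fraction below $1.2\times10^{-7}$ at recombination. We also bound the changes in the sound horizon, the cosmic age and the growth of structure. All results are analytic, and no fit to data is performed.

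PACS numbers: 95.36.+x, 98.80.-k

## I. INTRODUCTION

Supernovae and the cosmic microwave background (CMB) show that the expansion of the Universe is driven today by a component with negative pressure [1, 2]. Baryon acoustic oscillations measured by DESI suggest that this component evolves [3]. For $w=w_0+w_a(1-a)$, a recent combination of DESI, CMB and DES supernova data gives $w_a=-0.65\pm0.20$, with $w=-0.981\pm0.022$ at $z=0.32$ [4]. The central values correspond to $w_0\approx-0.82$ and to a crossing of $w=-1$ at $z\approx0.37$. The evidence is not conclusive, but it sets a target: a positive density, negligible at early times, whose equation of state rises through $-1$.

Holographic models relate the dark energy density to an infrared length through $\rho_X\propto L^{-2}$ [5]. The familiar noninteracting versions miss this target. The Hubble radius and the particle horizon give no acceleration [6, 7]. The future event horizon gives a decreasing equation of state [7], and the conformal age gives $\omega_X>-1$ [8]. In the Ricci [9] and Granda–Oliveros [10] models with dust, $\rho_X$ is a sum of two powers of $a$. If this sum is always positive, its logarithm is convex in $\ln a$, so $\omega_X$ cannot rise. A recent analysis excludes the event-horizon and Ricci models [11].

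Later proposals add further ingredients. Kaniadakis entropy makes the particle-horizon model accelerate by introducing a new scale [12], and crossing has been studied with a scale-dependent entropy exponent [13]. General relativistic entropic acceleration is close in spirit to the present work. It obtains a crossing from the causal horizon measured in units of the curvature scale [14], with a quoted slope $w_a\approx-0.32$ [15]. Good fits follow from the holographically motivated ansatz $w=w_0(H/H_0)^q$ [16] and from the data-driven form $w=w_0/\sqrt a$ [17], but these are not derived from a cutoff.

Our starting point is the proposal of Fazlollahi [18, 19], $\rho_X=3\alpha\ddot l/(8\pi l)$, where $l=a\int_0^t dt/a$ is the particle horizon and

$$\dot l=Hl+1,\qquad \ddot l=\dot Hl+H^2l+H. \tag{1}$$

Ref. [18] closes the equations by setting $Hl=\beta$, a constant. By Eq. (1), this implies $\ddot l=0$ and hence $\rho_X=0$. The nonzero solution found there is therefore a Granda–Oliveros solution, in which $\beta/H$ is not the particle horizon. If the assumption is dropped, Eq. (1) gives $\Omega_X=\alpha\,d\ln(Hl)/d\ln a$. Then $\int\Omega_X\,d\ln a=\alpha\ln2$ while $Hl$ passes from its radiation value $1$ to its matter value $2$. Substantial early dark energy is present in either version.

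In this paper we keep the true particle horizon and remove the early contribution. The resulting density also reverses the direction in which $\omega_X$ evolves. It belongs to the general family of cutoffs built from horizons and their derivatives, due to Nojiri and Odintsov [20]. To our knowledge, this member has not been studied. Apart from reconstructions of a prescribed history, we know of no earlier noninteracting holographic density that meets the above target without a dimensionful constant.

Sec. II constructs the model and derives its evolution. Sec. III treats the early Universe and structure formation, and Sec. IV discusses the results and their limits. We use $c=\hbar=G=1$.

## II. HOLOGRAPHIC DARK ENERGY

We consider an expanding, spatially flat Friedmann–Robertson–Walker Universe with

$$H^2=\frac{8\pi}{3}(\rho_r+\rho_m+\rho_X), \tag{2}$$

where $\rho_r\propto a^{-4}$, $\rho_m\propto a^{-3}$, and dark energy is separately conserved. A prime denotes $d/dx$ with $x=\ln a$, and the subscript $0$ refers to $a=1$.

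A density built from $l,\dot l,\ddot l$, linear in $\ddot l$ and free of dimensionful constants other than the overall $1/G$, has the form

$$\rho_X=\frac{3}{8\pi l^2}\left[P(\dot l)\,l\ddot l+S(\dot l)\right]. \tag{3}$$

We take $P$ and $S$ analytic for $\dot l>1$. By Eq. (1), this class contains the Hubble, particle-horizon, Ricci and Granda–Oliveros densities, as well as that of Ref. [18].

With radiation and matter only, $a\propto\tau+\tau^2$, where $\tau$ is a rescaled conformal time. Hence

$$Hl=\frac{1+2\tau}{1+\tau},\qquad l\ddot l=\tau\frac{d(Hl)}{d\tau}=\frac{\tau}{(1+\tau)^2}=-(\dot l-2)(\dot l-3). \tag{4}$$

Along this history $\dot l$ covers the interval $(2,3)$. By analyticity, the density (3) vanishes on it if and only if $S=(\dot l-2)(\dot l-3)P$. Only the prefactor is left free, and we take it to be a power:

$$\rho_X=\frac{3\alpha}{8\pi}\left(\frac{Hl}{2}\right)^{n}\left[\frac{\ddot l}{l}+\frac{(\dot l-2)(\dot l-3)}{l^2}\right],\qquad \alpha>0,\quad n\ge0. \tag{5}$$

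The bracket equals $\dot H+2H^2-2H/l+2/l^2$, so the case $n=0$ is Ricci dark energy with a horizon correction. For $n>0$ the holographic coefficient varies with time, a possibility discussed in Ref. [21].

To obtain the evolution, write $\Omega\equiv\Omega_X$ and define

$$v=1-\frac{2}{Hl},\qquad u=\frac{1-v}{2},\qquad b=\frac2\alpha(1-v)^n,\qquad f=\frac{\rho_r}{\rho_r+\rho_m}, \tag{6}$$

so that $\Omega_r=f(1-\Omega)$. Eq. (5) becomes

$$2H'/H=b\Omega-3-v^2. \tag{7}$$

Eqs. (1) and (2) give $u'=-u(H'/H+1+u)$ and $[\ln(1-\Omega)]'=-3-f-2H'/H$. With $W\equiv b\Omega-v-v^2$, we obtain the closed system

$$v'=uW,\qquad \Omega'=(1-\Omega)(b\Omega-v^2+f),\qquad f'=-f(1-f). \tag{8}$$

Where $\rho_X\neq0$, set $\lambda\equiv-3\omega_X=(\ln a^3|\rho_X|)'$. Then $\Omega'=\Omega(\lambda-b\Omega+v^2)$ by Eq. (7), and comparison with Eq. (8) gives

$$\lambda=b-\nu,\qquad \nu\equiv\frac{v^2-\Omega_r}{\Omega}. \tag{9}$$

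It follows that

$$\Omega'=\Omega(1-\Omega)(\lambda+f),\qquad W=\lambda\Omega-v-\Omega_r. \tag{10}$$

Using $\Omega_r'=-\Omega_r(1+b\Omega-v^2)$, we find $(\nu\Omega)'=bv\Omega-(1+b\Omega-v^2)\nu\Omega$. Thus

$$\nu'=bv-(1+\lambda)\nu=b(v-\nu)+\nu(\nu-1). \tag{11}$$

*The radiation era.* We call a solution regular if $\Omega\to0$ as $a\to0$. Then $a^2H$ tends to a constant and $Hl\to1$, so the orbit starts at the fixed point $(v,\Omega,f)=(-1,0,1)$. Conversely, on an orbit that starts there, $l=1/(uH)$ obeys Eq. (1) and $l/a\to0$, so $l$ is the true particle horizon.

With $\xi=1+v$, $g=1-f$ and $b_i=2^{n+1}/\alpha$, the linearized system is

$$\xi'=\xi+b_i\Omega,\qquad \Omega'=2\xi+b_i\Omega-g,\qquad g'=g. \tag{12}$$

Its eigenvalues are $1$, $1+\lambda_i$ and $\nu_i$, where

$$\lambda_i=\frac{b_i-1+\sqrt{b_i^2+6b_i+1}}{2},\qquad \nu_i=b_i-\lambda_i=1-\frac{2b_i}{\lambda_i}\in(-1,0). \tag{13}$$

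The two unstable eigenvectors are $(\xi,\Omega,g)=(1,0,2)$ and $(b_i,\lambda_i,0)$. By the unstable manifold theorem [22], the orbits that start at the fixed point form, near it, a smooth surface tangent to these vectors. This surface is a graph $v=V(\Omega,g)$, with $V_\Omega=b_i/\lambda_i$ and $V_g=1/2$ at the origin.

The surface contains the solution (4), on which $\Omega=0$ and $v=-\sqrt f$. Therefore

$$\nu=f+\frac{V(\Omega,g)^2-V(0,g)^2}{\Omega}$$

extends smoothly to $\Omega=0$ and equals $\nu_i$ at the origin. Linearizing Eq. (11) along an unstable eigenvector with eigenvalue $\kappa$ gives

$$(\kappa+b_i+1-2\nu_i)\,\delta\nu=b_i\left[1+\tfrac n2(1+\nu_i)\right]\xi .$$

Hence $\partial\nu/\partial\Omega$ and $\partial\nu/\partial g$ are positive at the origin, as are $V_\Omega$ and $V_g$. On a sufficiently small patch $0<\Omega,g\le\epsilon$ of the surface, we have $\nu<0$ and $\lambda>0$. There $\Omega'>0$ and $g'>0$, and consequently $v'>0$ and $\nu'>0$.

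*Positivity.* At $\nu=1$, Eq. (11) gives $\nu'=-b(1-v)<0$. Every regular solution other than (4) therefore keeps $\nu<1$ and $\lambda>-1$. So $a^4|\rho_X|$ increases, and $\rho_X$ never changes sign. Since $\Omega_{X0}>0$, we consider $0<\Omega<1$ from now on.

Initially $W$ and $\lambda$ are positive. As long as they remain so, $v$ and $\Omega$ increase. While $v\le0$, Eq. (11) gives $\nu'+(1+\lambda)\nu\le0$, so $\nu$ stays negative. Together with Eq. (10), this yields

$$\lambda>b\ge 2/\alpha\quad(v\le0),\qquad \lambda>v\quad(v>0). \tag{14}$$

Thus $\lambda$ cannot vanish before $W$ or together with it. At a first zero of $W$ we would have $v'=0$ and $W'=b\Omega'>0$, which is impossible. So $W$ and $\lambda$ stay positive. The derivatives of $\ln(1-v)$ and $\ln(1-\Omega)$ are then bounded, and the solution exists for all $x$.

*The equation of state increases.* Put $\mu=n/2$, so that $b'=-\mu bW\le0$. Suppose that $\nu'$ has its first zero at a point where $v\le0$. Since $\nu<0$ there, Eq. (11) requires $v-\nu<0$. Then $\nu''=b'(v-\nu)+bv'>0$, a contradiction. Hence $\lambda'=b'-\nu'<0$ while $v\le0$.

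Suppose next that $\lambda'$ has its first zero at a point where $v>0$. Differentiating $\lambda'=b'+(1+\lambda)(b-\lambda)-bv$ at that point gives

$$\lambda''=b''+(\lambda+2u)b'-buW .$$

Eqs. (8)–(10) give

$$b''=-\mu b^2\Omega'+\mu bW\left[\mu(W+b\Omega)+(1+2v)u\right],\qquad W+b\Omega=2(\lambda\Omega-uv-\Omega_r).$$

Substituting, we find

$$\lambda''=-\mu b\left(b\Omega'-2\mu\lambda\Omega W\right)-bW\left\{\mu\lambda+2\mu^2\Omega_r+u\left[1+\mu(1-2v)+2\mu^2v\right]\right\}. \tag{15}$$

The square bracket is linear in $v$, with positive values $1+\mu$ at $v=0$ and $1-\mu+2\mu^2$ at $v=1$. The second term of Eq. (15) is therefore strictly negative.

For the first term, note that $(\nu\Omega)'=2vv'-\Omega_r'>0$. At the point considered $\nu'=b'=-\mu bW$, so $\mu b\Omega W<\nu\Omega'$. Since $4\lambda\nu\le(\lambda+\nu)^2=b^2$,

$$2\mu\lambda\Omega W<\frac{2\lambda\nu}{b}\,\Omega'\le\frac b2\,\Omega' .$$

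The first term is thus nonpositive, and $\lambda''<0$. This is impossible at the first zero of a negative function. We conclude that $\omega_X'>0$ at all times.

*The far future.* By Eq. (14), $\lambda$ is bounded away from zero, so $\Omega\to1$ and $\Omega_r\to0$. The increasing function $v$ has a limit $v_f\le1$. Also $W$ tends to $W_f=b(v_f)-v_f-v_f^2\ge0$, and Eq. (8) requires $(1-v_f)W_f=0$.

The function $b(v)-v-v^2$ is positive on $[-1,0]$ and strictly decreasing on $[0,1]$. If $n=0$ and $\alpha\le1$, it has no zero below $1$, so $v_f=1$. Otherwise it is negative at $v=1$, and $v_f$ is its unique zero $v_*\in(0,1)$. By Eq. (9), the final value of $\lambda$ is

$$\lambda_f=\begin{cases}2/\alpha-1, & n=0\ \text{and}\ \alpha\le1,\\ v_*, & \text{otherwise.}\end{cases} \tag{16}$$

*Matching the present Universe.* Fix $H_0>0$ and positive $\Omega_{r0},\Omega_{m0},\Omega_{X0}$ with unit sum. These determine $f(x)$. Start an orbit on the patch above at an early time $x_s$, with $\Omega(x_s)\in[0,\epsilon]$. Then $\Omega(0)$ depends continuously on $\Omega(x_s)$ and vanishes with it. Eq. (10) gives $\{\ln[\Omega/(1-\Omega)]\}'>\lambda_f>0$. Hence $\Omega(0)>\Omega_{X0}$ if $\Omega(x_s)=\epsilon$ and $x_s$ is sufficiently negative. Some intermediate starting value gives $\Omega(0)=\Omega_{X0}$.

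For uniqueness, compare two different regular solutions with $\Omega>0$ and the same $f(x)$, using $v\in(-1,v_f)$ as the independent variable:

$$\frac{dx}{dv}=\frac1{uW},\qquad \frac{d\Omega}{dv}=\frac{(1-\Omega)\left[b\Omega-v^2+f(x)\right]}{uW}. \tag{17}$$

Because $V_\Omega,V_g>0$, we can label them so that $\Omega_1>\Omega_2$ and $x_1<x_2$ at some $v$ near $-1$. Since $W$ increases with $\Omega$, the gap $x_2-x_1$ grows while $\Omega_1>\Omega_2$. At a first point with $\Omega_1=\Omega_2$, the inequality $f(x_1)>f(x_2)$ would give $d(\Omega_1-\Omega_2)/dv>0$, which is impossible. Both inequalities therefore persist. At $x=0$ the first solution has the larger $v$, and hence the larger $\Omega$. The two cannot share the same $\Omega_{X0}$.

We have thus proved the main result. **For every $\alpha>0$ and $n\ge0$, the present parameters select exactly one regular solution. Its dark energy density is positive, and $\omega_X$ increases strictly from $-\lambda_i/3$ to $-\lambda_f/3$.** Since $\lambda_i>3$ is equivalent to $b_i>12/5$, the phantom divide is crossed if and only if

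$$\frac12<\alpha<\frac56\quad(n=0),\qquad 0<\alpha<\frac56\,2^n\quad(n>0). \tag{18}$$

The crossing occurs once, from $\omega_X<-1$ to $\omega_X>-1$. For $n>0$ the final equation of state exceeds $-1/3$, so any acceleration is temporary and there is no big rip.

*The present slope.* Because $\lambda>\lambda_0$ in the past,

$$0<\frac{\rho_X}{\rho_m}<\frac{\Omega_{X0}}{\Omega_{m0}}(1+z)^{3\omega_{X0}}\qquad(z>0). \tag{19}$$

We apply this bound to

$$H_0l_0=\int_0^1\left(\Omega_{r0}+\Omega_{m0}a+\Omega_{X0}\,a^4\rho_X/\rho_{X0}\right)^{-1/2}da .$$

Let $\sigma=\sqrt{f_0}$ and $s^2=f_0+(1-f_0)a\ge a$. Then $(1+\sigma)H_0l_0/2$ is the average over $s\in[\sigma,1]$ of $[1-\Omega_{X0}+E(s)]^{-1/2}$, with $0<E<\Omega_{X0}s^{2\lambda_0}$. Dropping $E$ gives one bound, and Jensen's inequality gives the other:

$$\sqrt{1-\Omega_{X0}}<\frac{1-v_0}{1+\sigma}<\sqrt{1-\Omega_{X0}+\frac{\Omega_{X0}}{(1-\sigma)(2\lambda_0+1)}}. \tag{20}$$

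The unstable manifold varies continuously with $\alpha$, and by uniqueness so does the matched solution. As $\alpha\to\infty$ we have $\lambda_0<\lambda_i\to0$. As $\alpha\to0$, Eq. (20) gives $\lambda_0>b_0-1\to\infty$. Every negative $\omega_{X0}$ is therefore attained by some $\alpha$.

We now take $\Omega_{X0}=0.685$ and $\sigma=0.017$, in line with Planck [2], and assume $-1\le\omega_{X0}\le-0.75$. Eq. (20) gives $0.32<v_0<0.43$. The present slope is $\omega_a\equiv-(d\omega_X/da)_0=\lambda_0'/3$.

For $n=0$, Eq. (11) gives $-\lambda'=\lambda(v-\nu)-\nu(1-v)$. Today $\nu>0$ and $v-\nu\le\Omega/4+\Omega_r/\Omega<0.18$. Hence $-0.18<\omega_a<0$, which has the sign found by DESI but a smaller size.

For $n=1$, Eqs. (9)–(11) give

$$-\lambda'=\tfrac12(\lambda+\nu)(\lambda\Omega+v-\Omega_r)-(1+\lambda)\nu=\tfrac12\lambda^2\Omega+B+\Delta, \tag{21}$$

where

$$B=\frac\lambda2v(1+v)-\left(\lambda+1-\frac v2\right)\frac{v^2}{\Omega},\qquad \Delta=\Omega_r\left(\frac{\lambda+1-v/2}{\Omega}-\lambda-\frac\nu2\right). \tag{22}$$

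Today $0<\Delta<0.001$. On the rectangle $0.32\le v\le0.43$, $2.25\le\lambda\le3$, the function $B$ decreases with $v$ and increases with $\lambda$. Its values at the corners give $-0.128<B<0.060$. Therefore

$$-0.021<\omega_a+\tfrac32\,\Omega_{X0}\,\omega_{X0}^2<0.043. \tag{23}$$

The present equation of state thus fixes its own slope. We use $n=1$ and $\omega_{X0}=-0.8$ as a reference case. Its present deceleration parameter is $q_0\approx-0.32$, Eq. (9) gives $3.7<2/\alpha<4.7$, and

$$-0.68<\omega_a<-0.61. \tag{24}$$

*The crossing redshift.* In the reference case, between the crossing and today we have $2.4\le\lambda\le3$ and $v<0.43$. Eq. (14) shows that $v>0$ there. The left inequality in Eq. (20) holds at every epoch, so $\Omega>v(2-v)$ and $\nu<v$. Eq. (9) then gives $3>3.7(1-v)-v$, whence $v>0.14$ and $\Omega>1/4$. By Eq. (10), this period lasts less than $0.8$ e-folds. Throughout it, $f<10^{-3}$ and $0<\Delta<0.012$.

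From $v^2/\Omega<v/(2-v)$ we obtain $B>-v/2>-0.32\,\Omega$. Treating $B/\Omega$ as a quadratic in $v/\Omega$ gives

$$\frac B\Omega\le\frac{\lambda^2(1+v)^2}{16(\lambda+1-v/2)}<0.041\lambda^2 .$$

Eqs. (10) and (21) now imply

$$0.44<\frac{d\ln\lambda}{d\ln(1-\Omega)}<0.55 .$$

Integrating from $\lambda=2.4$ to $3$ gives $0.476<\Omega<0.528$ at the crossing. Finally, $\ln[\Omega/(1-\Omega)]$ grows at a rate between $2.4$ and $3.001$ per e-fold, so

$$0.24<z_c<0.44. \tag{25}$$

The intervals (24) and (25) contain the central values $w_a=-0.65$ and $z\approx0.37$ of Ref. [4]. This comparison is only indicative, since $\omega_a$ is a local slope while $w_a$ is fitted over a range of redshifts. The inferred crossing also depends on the fitted form; Ref. [16] finds $0.476^{+0.106}_{-0.081}$.

## III. STRUCTURE FORMATION

Ricci dark energy and the solution of Ref. [18] contain terms that scale as matter or radiation and so persist at high redshift. Table I lists their sizes, obtained from Eqs. (11), (20), (25) and (27) of Ref. [18]. Raising $\beta$ toward $2$ suppresses the first term but enlarges the second.

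| Model | $a^{-3}$ term relative to $\rho_m$ | $a^{-4}$ term relative to $\rho_r$ |
|---|---|---|
| Ricci | $25\%$ | $0$ |
| Ref. [18], $\beta=1.657$ | $7\%$ | $-19\%$ |
| Ref. [18], $\beta=1.99$ | $0.2\%$ | $-25\%$ |
| Eq. (5), any $\alpha$ and $n$ | $0$ | $0$ |

TABLE I: Parts of the dark energy density that scale as matter and as radiation.

In the present model, Eq. (19) excludes both terms. In the reference case it gives $\Omega_X<0.007$ for $z\ge10$ and $\Omega_X<1.2\times10^{-7}$ for $z\ge1090$.

Let a bar denote the Universe with the same $\rho_m(a)$, $\rho_r(a)$ and baryon content but no dark energy, so that $\bar H=H\sqrt{1-\Omega}$. The age $t$ and the sound horizon $r_s$ are integrals of $1/H$ with fixed positive weights. Since $\Omega$ increases with time,

$$\sqrt{1-\Omega(z)}<\frac{t(z)}{\bar t(z)}<1,\qquad \sqrt{1-\Omega(z)}<\frac{r_s(z)}{\bar r_s(z)}<1. \tag{26}$$

In the reference case, the sound horizon at recombination changes by less than one part in $10^7$.

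Eq. (5) specifies only the background. To discuss growth, we assume that dark energy and radiation are smooth well inside the horizon. The matter density contrast then obeys

$$\delta''+\left(2+\frac{H'}{H}\right)\delta'=\frac32\Omega_m\delta. \tag{27}$$

We take the growing mode, with $\delta\to1$ as $a\to0$. Without dark energy it is the Mészáros solution $\bar\delta=1+3a/(2a_{eq})$ [23]. With $\Pi=a^2H\delta'/\delta>0$ and $C=\frac32\Omega_{m0}H_0^2$, Eq. (27) becomes

$$\Pi'=\frac{Ca-\Pi^2}{a^2H},\qquad \Pi\to0\quad(a\to0). \tag{28}$$

The explicit solution $\bar\delta$ satisfies $\bar\Pi^2<Ca$. Since $H>\bar H$, the function $\bar\Pi$ is a supersolution of Eq. (28). The function $\sqrt{1-\Omega}\,\bar\Pi$ is a subsolution, because

$$\left(\sqrt{1-\Omega}\,\bar\Pi\right)'\le\sqrt{1-\Omega}\,\bar\Pi'=\frac{Ca-\bar\Pi^2}{a^2H}\le\frac{Ca-(1-\Omega)\bar\Pi^2}{a^2H}.$$

The right side of Eq. (28) decreases with positive $\Pi$. Any violation of $\sqrt{1-\Omega}\,\bar\Pi\le\Pi\le\bar\Pi$ would therefore grow toward the past, whereas all three functions vanish as $a\to0$. Hence

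$$(1-\Omega)\frac{\bar\delta'}{\bar\delta}\le\frac{\delta'}{\delta}\le\sqrt{1-\Omega}\;\frac{\bar\delta'}{\bar\delta}. \tag{29}$$

As $\bar\delta'/\bar\delta<1$, we have $0\le\ln(\bar\delta/\delta)\le\int_{-\infty}^x\Omega\,dx$. By Eq. (10) and the decrease of $\lambda$, the integral is at most $-\ln(1-\Omega)/\lambda$. At every redshift, therefore,

$$(1-\Omega_X)^{1/(3|\omega_X|)}\le\frac{\delta}{\bar\delta}\le1. \tag{30}$$

In the reference case, dark energy suppresses the growing mode by less than $0.3\%$ for $z\ge10$.

## IV. REMARKS

We have replaced the acceleration of the particle horizon by its excess over the value in a Universe of radiation and matter. The density (5) depends only on the past expansion. It needs no interaction, modified entropy or new scale, and no assumed relation between $l$ and $H$. The early contributions of the Ricci model and of Ref. [18] are absent for all parameter values, and the equation of state always increases. At fixed $n$, the model has as many parameters as dark energy with constant $w$. For $n=1$ it predicts the relation (23), which future measurements can test.

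These results have three limitations. First, the prefactor in Eq. (5) is not derived from microphysics, and we singled out $n=1$ knowing the DESI slope. The amplitude of $\rho_X$ is an integration constant fixed by $\Omega_{X0}$, so the coincidence problem remains.

Second, as in Ref. [18], radiation and matter are ideal fluids and the horizon is counted from the beginning of the radiation era. Mass thresholds, such as electron–positron annihilation or neutrinos becoming nonrelativistic, violate Eq. (4) and source additional dark energy. Our bounds do not include this effect or an earlier inflationary stage.

Third, we have computed neither CMB spectra nor a likelihood, so we make no claim about the quality of a fit. Ref. [16] shows that any smooth flat expanding history with positive $\rho+p$ for ordinary matter can be reproduced in VCDM gravity, which propagates only the two tensor modes. Our solutions meet this condition, so that construction offers one framework in which to compare them with the full data.
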